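\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\Hsp{\mathcal{H}_{sp}}
\newcommand\tK{\widetilde K}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\fpr{\hfill$\Box$}

\title{Semiclassical dynamics for interacting spins in QED\\ uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study coherent states for $N$ fixed spin-$1/2$ particles coupled to the
quantized electromagnetic field. Amour and Nourrigat approximated their
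evolution in norm, with an error $C(t)h^{1/2}$, where $C(t)$ is locally
bounded. We give an explicit approximation whose error is $Ch^{1/2}$ for all
$t\geq0$, provided that the Fermi golden rule holds and that the classical
field decays at the spins. It contains the cascade of photons emitted while
the spins relax. If the decay is rapid, we obtain an expansion to every order
in $h$, again uniformly in time. Without these hypotheses, we obtain the error
$Ch^{1/2}$ up to times of order $1/h$, for all initial coherent states.
Finally, we show that no product state can be accurate on that time scale.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip 8pt

\section{The model and the results.}\label{s1}

This work concerns the large time evolution of coherent states in a model of
nuclear magnetic resonance. In \cite{AN1} (Theorem 1.1), Amour and Nourrigat
approximate the state at time $t$ by the product of a coherent state and a
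spin state. Their error is $C(t)h^{1/2}$, with $C(t)$ bounded on compact sets.
Our goal is a constant independent of $t$. At times of order $1/h$, the spins
relax and become entangled with the photons that they emit, so these photons
have to be part of the approximation.

Let $H$ be the space of $f\in L^2(\R^3,\R^3)$ such that $k\cdot f(k)=0$ a.e.
The states belong to $\mathcal F_s(H_\C)\otimes\Hsp$, where
$\Hsp=(\C^2)^{\otimes N}$. Scalar products are antilinear in the first
variable. We write $\Omega$ for the vacuum, $\cN$ for the number operator, and
$H_f={\rm d}\Gamma(\omega)$ with $\omega(k)=|k|$. As in \cite{AN1}, the cutoff
$\chi\in\cS(\R)$ is real and vanishes on some interval $[0,\rho]$, $\rho>0$.

The spins are located at $x_1,\dots,x_N$, and $\sigma_m^{[\lambda]}$ are their
Pauli matrices. We use indices $\alpha=(\lambda,\nu)$, with $\lambda\leq N$ and
$\nu\in\{-1,0,1\}$. With $\varepsilon_{\pm1}=e_1\mp ie_2$ and
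$\varepsilon_0=e_3$, set
$$\tau_{\lambda,\pm1}=\frac{\sigma_1^{[\lambda]}\pm i\sigma_2^{[\lambda]}}2,
\quad \tau_{\lambda,0}=\sigma_3^{[\lambda]},\quad
f_{\lambda,\nu}(k)=\frac{i\chi(|k|)|k|^{1/2}}{\sqrt2\,(2\pi)^{3/2}}\,
e^{-ik\cdot x_\lambda}\,\frac{k\wedge\varepsilon_\nu}{|k|}.$$
Throughout, $0<h\leq1$ and $g=h^{1/2}$. The Hamiltonian of \cite{AN1}
(formulas (6.19)--(6.21) there) is $H(h)=hK$, where $K$ is the selfadjoint
operator with domain $D(H_f)$ given by
\be\label{1.1}
K=H_f+T_0+g(V^++V^-),\qquad
T_0=\sum_{\lambda,m}\beta_m\sigma_m^{[\lambda]},
\ee
$$V^+=\sum_\alpha\tau_\alpha\,a^*(f_\alpha),\qquad
V^-=\sum_\alpha\tau_\alpha^*\,a(f_\alpha).$$
Here $\beta\in\R^3$ is the constant magnetic field. We set
$E=\inf\sigma(K)$.

With $X=(q,p)\in H^2$ we associate $z=(q+ip)/\sqrt2$, the unitary operator
$W_h(X)=e^{(a^*(z)-a(z))/g}$ and the coherent state
$\Psi_{X,h}=W_h(X)\Omega$. Given $X_0\in H^2$ and a unit vector $a_0\in\Hsp$,
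the vector to be approximated is
\be\label{1.2}
u_h(t)=e^{-\frac{it}hH(h)}\big(\Psi_{X_0,h}\otimes a_0\big).
\ee
We consider $t\geq0$. Time reversal, which changes $\beta$ into $-\beta$,
gives the corresponding results for $t\leq0$.

The free Maxwell evolution $X_t$ is defined by $z_t=e^{-it\omega}z_0$. Its
magnetic field acts on the spins through the Hermitian matrix
\be\label{1.3}
B(t)=\sum_\alpha\big(\la z_t,f_\alpha\ra\tau_\alpha
+\la f_\alpha,z_t\ra\tau_\alpha^*\big).
\ee
The Bloch propagator $R(t)$ solves $iR'=(T_0+B(t))R$, $R(0)=I$. We also set
$\Sigma(t)=e^{itT_0}R(t)$.

For large times, we choose the axes so that $\beta=(0,0,|\beta|)$, set
$\omega_0=2|\beta|$, and make the following hypothesis, which implies the Fermi
golden rule condition (Lemma \ref{l4.1}):
\begin{equation}\tag{F}
\beta\neq0,\qquad \chi(\omega_0)\neq0,\qquad
x_\lambda\neq x_\mu\ \text{ for }\lambda\neq\mu.
\end{equation}
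The matrix $D=T_0+N|\beta|$ has eigenvalues $j\omega_0$, $0\leq j\leq N$, with
spectral projections $P_j$. The range of $P_0$ is spanned by the unit vector
$a_\emptyset$ in which all spins are down. Set $P^\perp=I-P_0$, $K_0=H_f+D$ and
\be\label{1.4}
\Lambda_0=-\sum_{\lambda,\mu,\nu}
\big\la f_{\lambda,\nu},(\omega+\nu\omega_0-i0)^{-1}f_{\mu,\nu}\big\ra\,
\tau_{\lambda,\nu}^*\tau_{\mu,\nu},\qquad
\Lambda=\Lambda_0-\la a_\emptyset,\Lambda_0a_\emptyset\ra I.
\ee
The emission of photons is described by the non-selfadjoint operator
\be\label{1.5}
K_{em}=K_0+h\Lambda+g\sum_\lambda\tau_{\lambda,-1}\,a^*(f_{\lambda,-1}).
\ee
The last term turns one spin down, so the Dyson series of $e^{-itK_{em}}$ in
this term stops at order $N$. It is the explicit finite sum (\ref{5.4}). Our
approximate state is
\be\label{1.6}
w_h(t)=e^{-itE}\,W_h(X_t)\,e^{-itK_{em}}\big(\Omega\otimes\Sigma(t)a_0\big).
\ee

\begin{theo}\label{t1.1}
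Assume (F). There exist $C,h_0>0$ such that, for all $h\leq h_0$, all
$X_0\in H^2$, all unit vectors $a_0$ and all $t\geq0$,
\be\label{1.7}
\|u_h(t)-w_h(t)\|\leq Ch^{1/2}
+C\int_0^t\|B(s)\|\min\big(1,(hs)^{1/2}\big)\,ds.
\ee
In particular, if $\int_0^\infty s^{1/2}\|B(s)\|ds<\infty$, then
\be\label{1.8}
\sup_{t\geq0}\|u_h(t)-w_h(t)\|\leq C(X_0)\,h^{1/2}.
\ee
If $B$ is only integrable, this supremum still tends to $0$ with $h$.
\end{theo}

Integrating by parts in $|k|$ and using Plancherel's theorem, one checks that
the condition for (\ref{1.8}) holds when $X_0$ has two derivatives in $L^2$.
Similarly, $B$ is rapidly decreasing when $X_0$ is a Schwartz function. In that
case any accuracy can be reached.

\begin{theo}\label{t1.2}
Assume (F), and suppose that $\|B(t)\|=O(t^{-m})$ for every $m$ as
$t\to+\infty$. There exist polynomials $J_j$, $A_j$ in the creation operators,
with matrix coefficients, and vectors $\Phi_j(t)$ with finitely many photons,
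all independent of $h$, with the following property. For $M\geq2$, set
$$J^{[M]}=I+\sum_{j=1}^Mg^jJ_j,\qquad \tK^{[M]}=K_0+\sum_{j=1}^Mg^jA_j,\qquad
\Phi^{[M]}(t)=\sum_{j=0}^Mg^j\Phi_j(t).$$
Then there exist $C_M,h_M>0$ such that, for $h\leq h_M$,
\be\label{1.9}
\sup_{t\geq0}\big\|u_h(t)-e^{-itE}W_h(X_t)\,J^{[M]}e^{-it\tK^{[M]}}
\Phi^{[M]}(t)\big\|\leq C_M\,h^{(M-1)/2}.
\ee
\end{theo}

The coefficients are computed by the recursions (\ref{4.4}), (\ref{4.5}) and
(\ref{5.6}). The $\Phi_j(t)$ converge rapidly as $t\to\infty$, and
$e^{-it\tK^{[M]}}$ is again a Dyson sum that stops at order $N$. The only
non-explicit quantity is $E$, which enters through a scalar phase.

The third result needs neither (F) nor any decay of $B$. Set
$f_\alpha^t=e^{it\omega}f_\alpha$, $\tau_\alpha(t)=R(t)^*\tau_\alpha R(t)$,
$\kappa_{\alpha\alpha'}(t)=\la f_\alpha^t,f_{\alpha'}\ra$ and
$$L(t)=-i\sum_{\alpha,\alpha'}\int_0^t\kappa_{\alpha\alpha'}(t-s)\,
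\tau_\alpha(t)^*\tau_{\alpha'}(s)\,ds.$$
Let $\phi(t)$ be the solution, given by the series (\ref{3.1}), of
\be\label{1.10}
i\phi'=hL(t)\phi+g\sum_\alpha\tau_\alpha(t)\,a^*(f_\alpha^t)\phi,\qquad
\phi(0)=\Omega\otimes a_0.
\ee

\begin{theo}\label{t1.3}
There exists $C>0$ such that, for all $\beta\in\R^3$, all $X_0\in H^2$, all
unit vectors $a_0$, all $h\leq1$ and all $t\geq0$,
\be\label{1.11}
\|u_h(t)-W_h(X_t)e^{-itH_f}R(t)\phi(t)\|\leq Ch^{3/2}\,t\,e^{Cht},
\ee
\be\label{1.12}
\|u_h(t)-\Psi_{X_t,h}\otimes R(t)a_0\|\leq C(ht)^{1/2}.
\ee
\end{theo}

Thus, under the hypotheses of \cite{AN1}, the error in (\ref{1.11}) is
$O(h^{3/2})$ for bounded times and $O(h^{1/2})$ for $t=O(1/h)$. We do not prove
a uniform bound in time when $B$ is not integrable. The constants depend on
$N$, on the positions and on $\chi$, and the vanishing of $\chi$ near $0$ is
used.

Let us compare these results with the literature. On bounded time intervals,
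expansions to all orders are known for the average values in the present model
\cite{AJN}, and in norm for self-interacting Bose fields \cite{AMZ}. At times
$\theta/g^2$ with $\theta$ fixed, the weak coupling limit of Davies \cite{Da}
was extended to the whole state in \cite{AFL} and by Derezi\'nski and De Roeck
\cite{DD}, who prove strong convergence without a rate. For the spin
observables of one particle, with the photons initially in the vacuum,
\cite{AN2} gives a Lindblad approximation with error $O(g^2)$ uniformly in
time. The limit $t\to\infty$ at fixed coupling is treated in \cite{DG} and, for
massless bosons, in \cite{DK,DGK}. The form of (\ref{1.6}) goes back to
Weisskopf and Wigner \cite{WW}. See \cite{JM} for rigorous results with one
excitation in the rotating wave approximation, and \cite{BLP} for norm bounds
on that approximation at fixed time. We know of no earlier approximation of the
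whole state that holds in norm uniformly in time, for this model or for the
full spin-boson model, even at leading order.

Three ideas in the proofs are borrowed. The translation by $W_h(X_t)$ is that
of Hepp \cite{He} and Mollow \cite{Mo}. Replacing annihilation operators by
series in the creation operators is a formal device of quantum state diffusion
\cite{YDGS}, where (\ref{1.10}) corresponds to the lowest order. Attaching free
photons to the exact ground state is usual in scattering theory \cite{HS,DG}.
Here these ideas are combined with a normal form in which each emission lowers
the spin energy. This makes the remainders integrable on $[0,\infty)$.

Section \ref{s2} contains preliminary estimates, and Theorem \ref{t1.3} is
proved in Section \ref{s3}. The normal form is built in Section \ref{s4} and
used in Section \ref{s5} to prove Theorems \ref{t1.1} and \ref{t1.2}. Section
\ref{s6} deals with spin relaxation and with optimality.

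\section{Reduction to the vacuum. Creation operators.}\label{s2}

Set $\psi(t)=W_h(X_t)^*u_h(t)$. All our error estimates rest on the next Lemma.

\begin{lemm}\label{l2.1}
Let $v(t)$ be $C^1$ in norm and continuous with values in $D(H_f)$. Then
$$\|\psi(t)-v(t)\|\leq\|\Omega\otimes a_0-v(0)\|
+\int_0^t\|(K+B(s)-i\partial_s)v(s)\|\,ds.$$
\end{lemm}

{\it Proof.} Set $U(t)=W_h(X_t)^*e^{-itK}W_h(X_0)$. We have
$W_h(X_t)=e^{-itH_f}W_h(X_0)e^{itH_f}$, and conjugation by $W_h(X_t)$ adds
$B(t)$ to $g(V^++V^-)$. If $z_0\in D(\omega)$, then $W_h(X_t)$ preserves
$D(H_f)$, and it follows that $iU'=(K+B(t))U$ on this domain. The integrated
form
$$e^{itK}U(t)=I-i\int_0^te^{isK}B(s)U(s)\,ds$$
extends to every $X_0\in H^2$ by strong continuity. Hence
$(U^*v)'=iU^*(K+B-i\partial_t)v$. Since $U(t)$ is unitary and
$\psi(t)=U(t)(\Omega\otimes a_0)$, the Lemma follows. \fpr

Let $\cS_n$ be the space of $n$-photon vectors which are Schwartz functions and
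vanish as soon as one $|k_j|$ is $\leq\rho$. Thus $\cS_0=\C\Omega$ and
$f_\alpha\in\cS_1$. For vectors $F$ and $\xi$ with $n$ and $m$ photons, set
$$F\vee\xi=\binom{n+m}{n}^{1/2}{\rm Sym}(F\otimes\xi).$$
This product is associative and commutative, and $f\vee\xi=a^*(f)\xi$ for
$f\in H_\C$. The operators $H_f$ and $a(f)$ are derivations for it. It extends
linearly to vectors $\xi$ with any number of photons, with
\be\label{2.1}
\|F\vee\xi\|\leq2^{n/2}\|F\|\,\|2^{\cN/2}\xi\|.
\ee
We write $F^s=e^{isH_f}F$.

\begin{lemm}\label{l2.2}
(i) Let $F,F'\in\cS_n$, $n\geq1$. Then $\la F^s,F'\ra$ is rapidly decreasing in
$s\in\R$, and so is each Schwartz seminorm of $a(f_\alpha^s)F$. The bounds are
uniform for $F$, $F'$ in bounded sets of $\cS_n$.

(ii) Let $F_j\in\cS_{n_j}$, with $n_j\geq1$ for $1\leq j\leq l$. There exists
$C$ such that, for every compactly supported $\varphi\in L^2(\R^l)$,
$$\Big\|\int\varphi(s)\,F_1^{s_1}\vee\dots\vee F_l^{s_l}\,ds\Big\|
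\leq C\|\varphi\|_{L^2}.$$
(iii) There exists $C$ such that, for every $n$ and every family
$\varphi=(\varphi_{\alpha_1\dots\alpha_n})$ of $\Hsp$-valued $L^2$ functions
supported in $\{0<s_1<\dots<s_n<t\}$,
$$\Big\|\sum_{\alpha_1,\dots,\alpha_n}\int f_{\alpha_1}^{s_1}\vee\dots\vee
f_{\alpha_n}^{s_n}\otimes\varphi_{\alpha_1\dots\alpha_n}(s)\,ds\Big\|
\leq C^n\|\varphi\|_{L^2}.$$
\end{lemm}

{\it Proof.} For (i), integrate by parts repeatedly in $|k_1|$. There is no
boundary term, since the functions vanish for $|k_1|\leq\rho$.

By (i) and Young's inequality, the map
$\iota_F\varphi=\int\varphi(s)F^sds$ is bounded on $L^2(\R)$. The vector in
(ii) is a constant times the symmetrization of
$(\iota_{F_1}\otimes\dots\otimes\iota_{F_l})\varphi$, which proves (ii).

For (iii), let $\iota=\sum_\alpha\iota_{f_\alpha}$, acting on
$L^2(\R,\C^{3N})$. The vector to be estimated is
$\iota^{\otimes n}\big((n!)^{-1/2}\sum_\pi\varphi^\pi\big)$, where
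$\varphi^\pi$ is obtained by permuting the pairs $(s_j,\alpha_j)$. The $n!$
functions $\varphi^\pi$ have disjoint supports, so we may take $C=\|\iota\|$.
\fpr

\section{Approximate evolution up to the relaxation time.}\label{s3}

In this section we prove Theorem \ref{t1.3}. The constants do not depend on
$\beta$ or $X_0$, because $\|\tau_\alpha(t)\|=1$. By Lemma \ref{l2.2} (i),
$\|L(t)\|\leq C$. Hence the matrix solution of
$i\partial_tY(t,s)=hL(t)Y(t,s)$, $Y(s,s)=I$, satisfies
$\|Y(t,s)\|\leq e^{Ch(t-s)}$ for $t\geq s$. Equation (\ref{1.10}) is triangular
with respect to the photon number, and its solution is
\begin{multline}\label{3.1}
\phi(t)=\sum_{n\geq0}(-ig)^n\sum_{\alpha_1,\dots,\alpha_n}
\int_{0<s_1<\dots<s_n<t}f_{\alpha_1}^{s_1}\vee\dots\vee f_{\alpha_n}^{s_n}\\
\otimes\,Y(t,s_n)\tau_{\alpha_n}(s_n)Y(s_n,s_{n-1})\cdots
\tau_{\alpha_1}(s_1)Y(s_1,0)a_0\,ds.
\end{multline}
For a matrix $T$ and $0\leq r\leq t$, let $\phi(t;T,r)$ be the same series with
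$T$ inserted at time $r$. Equivalently, it solves the differential equation in
(\ref{1.10}) for $t\geq r$, and equals $T\phi(r)$ at $t=r$.

\begin{lemm}\label{l3.1}
For $0\leq r\leq t$, one has
$\|\phi(t;T,r)-T\phi(t)\|\leq Cg\,(t-r)\,e^{Cht}\|T\|$.
\end{lemm}

{\it Proof.} The simplex in (\ref{3.1}) has volume $t^n/n!$. By Lemma
\ref{l2.2} (iii), the $n$-photon component satisfies
\be\label{3.2}
\|\phi_n(t;T,r)\|\leq\|T\|\,e^{Cht}\,(Cht)^{n/2}(n!)^{-1/2}.
\ee
Therefore $\|(\cN+1)^{1/2}\phi(t;T,r)\|\leq C\|T\|e^{Cht}$, with a new
constant. Creation operators commute with the generator of (\ref{1.10}). Thus,
in each photon sector,
$$\partial_r\phi(t;T,r)=ih\,\phi\big(t;[L(r),T],r\big)
+ig\sum_\alpha a^*(f_\alpha^r)\,\phi\big(t;[\tau_\alpha(r),T],r\big).$$
The right hand side has norm at most $Cg\|T\|e^{Cht}$. Integrate from $r$ to
$t$, and use $\phi(t;T,t)=T\phi(t)$. \fpr

{\it End of the proof of Theorem \ref{t1.3}.} Set
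$v(t)=e^{-itH_f}R(t)\phi(t)$. By (\ref{1.10}),
$$(K+B(t)-i\partial_t)v=e^{-itH_f}R(t)
\Big(g\sum_\alpha\tau_\alpha(t)^*a(f_\alpha^t)-hL(t)\Big)\phi(t).$$
In (\ref{3.1}), the operator $a(f_\alpha^t)$ removes one factor
$f_{\alpha'}^s$, produces the scalar $\kappa_{\alpha\alpha'}(t-s)$, and leaves
the matrix $\tau_{\alpha'}(s)$ in its place. Hence
$$a(f_\alpha^t)\phi(t)=-ig\sum_{\alpha'}\int_0^t\kappa_{\alpha\alpha'}(t-s)\,
\phi\big(t;\tau_{\alpha'}(s),s\big)\,ds.$$
By the definition of $L(t)$ and Lemma \ref{l3.1},
\begin{align*}
\|(K+B(t)-i\partial_t)v\|&\leq h\sum_{\alpha,\alpha'}\int_0^t
|\kappa_{\alpha\alpha'}(t-s)|\,
\big\|\phi(t;\tau_{\alpha'}(s),s)-\tau_{\alpha'}(s)\phi(t)\big\|\,ds\\
&\leq Ch^{3/2}e^{Cht}.
\end{align*}
Now apply Lemma \ref{l2.1} to the partial sums of the series for $v$. The
truncation errors tend to $0$ by (\ref{3.2}), and we obtain (\ref{1.11}).

If $ht\leq1$, then (\ref{3.2}) and $\|Y(t,0)-I\|\leq Cht$ give
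$\|\phi(t)-\Omega\otimes a_0\|\leq C(ht)^{1/2}$, so (\ref{1.12}) follows from
(\ref{1.11}). If $ht\geq1$, then (\ref{1.12}) is obvious. \fpr

\section{Normal form and ground state.}\label{s4}

From now on we assume (F), and we set $\Omega_0=\Omega\otimes a_\emptyset$. We
first show that all the excited levels are damped.

\begin{lemm}\label{l4.1}
The matrix $\Lambda$ commutes with $D$ and satisfies $\Lambda P_0=0$. There
exists $\gamma>0$ such that ${\rm Im}\,\Lambda\leq-\frac\gamma2P^\perp$.
\end{lemm}

{\it Proof.} The first assertions follow from
$[D,\tau_{\lambda,\nu}]=\nu\omega_0\tau_{\lambda,\nu}$. The sums over $\nu=0$
and $\nu=1$ in (\ref{1.4}) are Hermitian, and
$\tau_{\lambda,-1}a_\emptyset=0$. Since
$|\theta\wedge\varepsilon_{-1}|^2=1+\theta_3^2$ on the unit sphere, we get
$${\rm Im}\,\Lambda=-\frac12\sum_{\lambda,\mu}G_{\lambda\mu}
\tau_{\lambda,-1}^*\tau_{\mu,-1},\quad
G_{\lambda\mu}=\frac{\chi(\omega_0)^2\omega_0^3}{8\pi^2}\int_{S^2}
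(1+\theta_3^2)\,e^{i\omega_0\theta\cdot(x_\lambda-x_\mu)}d\theta.$$
The matrix $G$ is nonnegative. If $Gc=0$, then
$\sum_\mu c_\mu e^{-i\omega_0\theta\cdot x_\mu}=0$ on $S^2$. Choose orthonormal
vectors $u,v$ such that the numbers $v\cdot x_\mu$ are distinct, and take
$\theta=u\cos s+v\sin s$. By analyticity, the sum also vanishes for $s=iy$. The
exponentials then have moduli $e^{\omega_0(v\cdot x_\mu)\sinh y}$, and letting
$y\to\infty$ gives $c=0$. So the smallest eigenvalue $\gamma$ of $G$ is
positive. Finally,
$\sum_\lambda\tau_{\lambda,-1}^*\tau_{\lambda,-1}=D/\omega_0\geq P^\perp$. \fpr

Let $\cD$ be the algebraic direct sum of the spaces $\cS_n\otimes\Hsp$. Let
$\cA$ be the algebra of finite sums of operators $(F\vee\cdot\,)\otimes T$ on
$\cD$, with $F\in\cS_n$ and $T\in\mathcal L(\Hsp)$. Such an operator has degree
$n$ and kernel $F\otimes T$. By (\ref{2.1}), on vectors with a bounded number
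of photons, the norm of an element of $\cA$ of bounded degree is controlled by
the $L^2$ norm of its kernel. Commutators with $K_0$ and with $a(f_\alpha^t)$
map $\cA$ into itself.

Consider a continuous function of $t\geq0$ with values in $\cA$ or $\cD$, of
bounded degree or photon number. We call it {\it tempered}, {\it bounded} or
{\it rapidly decreasing} if each Schwartz seminorm is polynomially bounded,
bounded or rapidly decreasing in $t$. Multiplication by a tempered function
preserves the first and third classes. So does the action of $e^{\pm itK_0}$,
by multiplication on $\cD$ and by conjugation on $\cA$.

We say that $A\in\cA$ is {\it admissible} if the following two conditions hold.
Its part of degree $0$ commutes with $D$ and vanishes on $a_\emptyset$. Its
parts $A^{(n)}$ of degree $n\geq1$ satisfy $P_iA^{(n)}P_j=0$ for $i\geq j$. In
particular, $AP_0=0$.

\begin{lemm}\label{l4.2}
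Every $Y\in\cA$ can be written $Y=A+\epsilon I-[K_0,J]$, where $A$ is
admissible, $\epsilon\in\C$, $J\in\cA$ and $\la\Omega_0,J\Omega_0\ra=0$.
\end{lemm}

{\it Proof.} Split $Y$ into blocks $P_iY^{(n)}P_j$. The commutator with $K_0$
multiplies the kernel of such a block by
$d=|k_1|+\dots+|k_n|+(i-j)\omega_0$. Set $\epsilon=\la\Omega_0,Y\Omega_0\ra$.
Define $A+\epsilon I$ as the sum of the blocks with $n=0$, $i=j$, and of those
with $n\geq1$, $i<j$. On the support of every other block,
$|d|\geq\min(\rho,\omega_0)$ and $1/d$ is smooth with bounded derivatives.
Dividing these blocks by $-d$ gives $J$. \fpr

We always use the decomposition given by this proof. The next Proposition
intertwines $K$ with an operator $\tK$ that contains no annihilation term. The
defect is expressed by operators $Q_\alpha$, whose contribution will decay in
time.

\begin{prop}\label{p4.3}
There exist formal series
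$$J=I+\sum_{j\geq1}g^jJ_j,\quad A=\sum_{j\geq1}g^jA_j,\quad
\epsilon=\sum_{j\geq1}g^j\epsilon_j,\quad
\Theta_\alpha(t)=\sum_{j\geq1}g^j\Theta_{\alpha,j}(t)$$
with the following properties. One has $J_j\in\cA$,
$\la\Omega_0,J_j\Omega_0\ra=0$, $A_j$ is admissible and $\epsilon_j\in\C$. The
functions $\Theta_{\alpha,j}$ are rapidly decreasing in $\cA$, and
$\Theta_{\alpha,j}(t)P_0=0$. Setting $\tK=K_0+A$ and
$Q_\alpha(t)=a(f_\alpha^t)-\Theta_\alpha(t)$, one has on $\cD$
\be\label{4.1}
(K+N|\beta|-\epsilon)J=J\tK+g\sum_\alpha\tau_\alpha^*JQ_\alpha(0),
\ee
\be\label{4.2}
Q_\alpha'(t)=i[\tK,Q_\alpha(t)].
\ee
Moreover, $K_0+gA_1+g^2A_2=K_{em}+g^2A_2^{(2)}$, where $A_2^{(2)}$ has degree
$2$.
\end{prop}

{\it Proof.} Moving $K_0$ and $a(f_\alpha)$ to the right of $J$ shows that
(\ref{4.1}) is equivalent to
\be\label{4.3}
J(A+\epsilon)-[K_0,J]=gV^+J+g\sum_\alpha\tau_\alpha^*
\big([a(f_\alpha),J]+J\Theta_\alpha(0)\big).
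\ee
With $J_0=I$, the coefficient of $g^j$ reads
\begin{multline}\label{4.4}
A_j+\epsilon_j-[K_0,J_j]=V^+J_{j-1}-\sum_{l=1}^{j-1}J_{j-l}(A_l+\epsilon_l)\\
+\sum_\alpha\tau_\alpha^*\Big([a(f_\alpha),J_{j-1}]
+\sum_{l=1}^{j-1}J_{j-1-l}\Theta_{\alpha,l}(0)\Big).
\end{multline}
The right hand side is in $\cA$ and only involves orders less than $j$. Lemma
\ref{l4.2} then provides $A_j$, $\epsilon_j$ and $J_j$.

Since $\partial_ta(f_\alpha^t)=i[K_0,a(f_\alpha^t)]$, the coefficient of $g^j$
in (\ref{4.2}) reads
$$\Theta_{\alpha,j}'=i[K_0,\Theta_{\alpha,j}]+Y_{\alpha,j},\qquad
Y_{\alpha,j}(t)=i[a(f_\alpha^t),A_j]
+i\sum_{l=1}^{j-1}[A_l,\Theta_{\alpha,j-l}(t)].$$
By Lemma \ref{l2.2} (i) and the induction hypothesis, $Y_{\alpha,j}$ is rapidly
decreasing and $Y_{\alpha,j}P_0=0$. The solution
\be\label{4.5}
\Theta_{\alpha,j}(t)=-\int_t^\infty e^{i(t-s)K_0}\,Y_{\alpha,j}(s)\,
e^{-i(t-s)K_0}ds
\ee
has the same two properties. This completes the induction.

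For $j=1$, the right hand side of (\ref{4.4}) is $V^+$. Thus $\epsilon_1=0$ and
$$A_1=\sum_\mu\tau_{\mu,-1}a^*(f_{\mu,-1}),\qquad
J_1=-\sum_\mu\sum_{\nu=0,1}\tau_{\mu,\nu}\,
a^*\big((\omega+\nu\omega_0)^{-1}f_{\mu,\nu}\big).$$
Then (\ref{4.5}) gives
$\Theta_{\alpha,1}(0)=-\sum_\mu\la f_\alpha,(\omega-\omega_0-i0)^{-1}
f_{\mu,-1}\ra\tau_{\mu,-1}$. For $j=2$, the right hand side of (\ref{4.4}) is
therefore the sum of $V^+J_1-J_1A_1$, which has degree $2$, and of the matrix
$$-\sum_{\alpha,\mu,\nu}\la f_\alpha,(\omega+\nu\omega_0-i0)^{-1}
f_{\mu,\nu}\ra\,\tau_\alpha^*\tau_{\mu,\nu}.$$
The block diagonal part of this matrix is $\Lambda_0$. Hence
$A_2=\Lambda+A_2^{(2)}$. \fpr

The superscript $[M]$ will denote truncation of a series after the term $g^M$.

\begin{lemm}\label{l4.4}
For small $g$, the equation $K\Psi=E\Psi$ has a solution with
$\la\Omega_0,\Psi\ra=1$ and $2^{\cN/2}\Psi\in D(H_f)$. For every $M$,
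$$E+N|\beta|=\epsilon^{[M]}+O(g^{M+1}),\qquad
\|2^{\cN/2}(\Psi-J^{[M]}\Omega_0)\|=O(g^{M+1}).$$
\end{lemm}

{\it Proof.} Photons with $|k|<\rho$ are not coupled to the spins and have
nonnegative energy. So $E$ is unchanged if we restrict $K$ to the space
$\mathcal H_\rho$ of states without such photons. On $\mathcal H_\rho$, we have
$K_0\geq\rho\cN$, and $0$ is a simple isolated eigenvalue of $K_0$. The
operator $V=V^++V^-$ is $K_0$-bounded. By analytic perturbation theory
(\cite{RS}, Section XII.2), $E$ is for small $g$ a simple eigenvalue, analytic
in $g$, and $E_1=E+N|\beta|=O(g)$.

Let $\Pi$ be the projection on the orthogonal complement of $\Omega_0$. The
eigenvector with $\la\Omega_0,\Psi\ra=1$ satisfies
$$\Psi=\Omega_0+K_0^{-1}\Pi(E_1-gV)\Psi.$$
Since $V$ changes $\cN$ by one unit, the operator $K_0^{-1}\Pi(E_1-gV)$ has
norm $O(g)$ both on $\mathcal H_\rho$ and on the domain of $2^\cN$ in
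$\mathcal H_\rho$. The Neumann series shows that $\Psi$ is analytic in $g$ with
values in that domain. The equation $K_0\Psi=(E_1-gV)\Psi$ then gives
$2^{\cN/2}\Psi\in D(H_f)$.

Finally, $\tK\Omega_0=0$ and $Q_\alpha(0)\Omega_0=0$. So (\ref{4.1}) yields
$(K_0+gV-\epsilon)J\Omega_0=0$, with $\la\Omega_0,J\Omega_0\ra=1$. These are
the Rayleigh--Schr\"odinger equations, which have a unique formal solution in
$\mathcal H_\rho$. Hence $\epsilon$ and $J\Omega_0$ are the Taylor series of
$E_1$ and $\Psi$. \fpr

\section{Approximate evolution for all times.}\label{s5}

Two Lemmas are needed. The first one controls the cascade of emitted photons.

\begin{lemm}\label{l5.1}
Let $M\geq2$ and $n\geq0$. There exist $g_M,c,C,C_l>0$ such that the following
holds for $0\leq g\leq g_M$, $t\geq0$ and every $\xi\in\cD$ with at most $n$
photons. The vector $e^{-it\tK^{[M]}}\xi$ is in $\cD$, its photon number is
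bounded in terms of $n$, $M$ and $N$, and
\be\label{5.1}
\|e^{-it\tK^{[M]}}\xi\|\leq C\|\xi\|,\qquad
\|P^\perp e^{-it\tK^{[M]}}\xi\|\leq Ce^{-cg^2t}\|\xi\|,
\ee
\be\label{5.2}
\|\partial_g^l\,e^{-it\tK^{[M]}}\xi\|\leq C_l(1+t)^l\|\xi\|\qquad(l\geq1),
\ee
\be\label{5.3}
\|(e^{-it\tK^{[2]}}-e^{-itK_{em}})\xi\|\leq Cg\|\xi\|.
\ee
\end{lemm}

{\it Proof.} The part of degree $0$ of $A^{[M]}$ is a matrix
$\Lambda_M=g^2\Lambda+O(g^3)$, which commutes with $D$ and vanishes on
$a_\emptyset$. By Lemma \ref{l4.1}, for small $g$, the semigroup
$S(t)=e^{-it(D+\Lambda_M)}$ satisfies
$$S(t)P_0=P_0,\qquad\|S(t)P^\perp\|\leq e^{-\gamma g^2t/4}.$$
The rest of $A^{[M]}$ is a finite sum of terms
$g^j(F\vee\cdot\,)\otimes T$, with $j\geq1$, with $F$ of degree at least $1$,
and with $P_iTP_{i'}=0$ for $i\geq i'$. A product containing more than $N$ such
matrices $T$, separated by factors $S$, is zero. The Dyson series is thus
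finite. It shows that $e^{itH_f}e^{-it\tK^{[M]}}$ is the element of $\cA$ with
kernel
\begin{multline}\label{5.4}
\Omega\otimes S(t)+\sum_{l=1}^N(-i)^l\sum g^{j_1+\dots+j_l}
\int_{0<s_1<\dots<s_l<t}F_1^{s_1}\vee\dots\vee F_l^{s_l}\\
\otimes\,S(t-s_l)T_lS(s_l-s_{l-1})\cdots T_1S(s_1)\,ds.
\end{multline}
The inner sum runs over $l$-tuples of terms $(j,F,T)$. The same formula holds
for $K_{em}$, with $S(t)=e^{-it(D+h\Lambda)}$ and the terms
$(1,f_{\lambda,-1},\tau_{\lambda,-1})$.

Let $g>0$. Since $T=TP^\perp$, the matrix product in (\ref{5.4}) has norm at
most $Ce^{-\gamma g^2s_l/4}$. Its $L^2$ norm on the simplex is therefore at
most
$$C\Big(\int_0^\infty s^{l-1}e^{-\gamma g^2s/2}ds\Big)^{1/2}\leq Cg^{-l}.$$
After multiplication by $P^\perp$ on the left, the product has norm at most
$Ce^{-\gamma g^2t/4}$. Its $L^2$ norm is then at most
$Ct^{l/2}e^{-\gamma g^2t/4}\leq Cg^{-l}e^{-\gamma g^2t/8}$. As
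$j_1+\dots+j_l\geq l$, Lemma \ref{l2.2} (ii) and (\ref{2.1}) give (\ref{5.1}).
The case $g=0$ is obvious.

Estimate (\ref{5.2}) follows from (\ref{5.1}) by iterating Duhamel's formula
for $\partial_g$. Finally, $\tK^{[2]}$ and $K_{em}$ have the same $S(t)$. Their
expansions differ only by terms with $j_1+\dots+j_l\geq l+1$, and the same
bounds give (\ref{5.3}). \fpr

The second Lemma accounts for the initial layer and for the classical field.

\begin{lemm}\label{l5.2}
Suppose that $B$ is rapidly decreasing. There exists a formal series
$\Phi(t)=\sum_{j\geq0}g^j\Phi_j(t)$ such that $J\Phi(0)=\Omega\otimes a_0$ and,
as formal series in $g$,
\be\label{5.5}
iJe^{-it\tK}\Phi'=B(t)Je^{-it\tK}\Phi
+g\sum_\alpha\tau_\alpha^*Je^{-it\tK}Q_\alpha(t)\Phi.
\ee
Each $\Phi_j$ is bounded in $\cD$, each $\Phi_j'$ is rapidly decreasing, and
$\Phi_0(t)=\Omega\otimes\Sigma(t)a_0$.
\end{lemm}

{\it Proof.} The series $e^{itK_0}e^{-it\tK}$ starts with $I$. Its coefficients
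are iterated integrals of the $e^{isK_0}A_je^{-isK_0}$, so they are tempered in
$\cA$. It follows that $Je^{-it\tK}$ is formally invertible, and that the
coefficients of this series and of its inverse preserve the tempered and the
rapidly decreasing functions with values in $\cD$.

Multiply (\ref{5.5}) by the inverse. The coefficient of $g^j$ is
$$i\Phi_j'=\widetilde B(t)\Phi_j+y_j(t),\qquad
\widetilde B(t)=e^{itT_0}B(t)e^{-itT_0},$$
where $y_0=0$ and $y_j$ only involves the $\Phi_l$ with $l<j$. Suppose that
these are bounded. Each term of $y_j$ contains a factor $B(t)$, a factor
$\Theta_{\alpha,l'}(t)$, or a vector $a(f_\alpha^t)\Phi_l(t)$. The last one is
rapidly decreasing by Lemma \ref{l2.2} (i). Hence $y_j$ is rapidly decreasing.
The unitary matrix $\Sigma$ solves $i\Sigma'=\widetilde B\Sigma$, so we set
\be\label{5.6}
\Phi_j(t)=\Sigma(t)\Big(\Phi_j(0)-i\int_0^t\Sigma(s)^*y_j(s)\,ds\Big),
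\ee
where $\Phi_j(0)$ is the coefficient of $g^j$ in $J^{-1}(\Omega\otimes a_0)$.
This function is bounded, and its derivative is rapidly decreasing. \fpr

{\it Proof of Theorem \ref{t1.2}.} Fix $M\geq2$. In this proof, $J$, $A$,
$\tK$, $\Theta_\alpha$, $Q_\alpha$ and $\Phi$ stand for the truncations at
order $M$. We write $y=O_1(g^m)$ when $\int_0^\infty\|y(t)\|dt\leq Cg^m$. Set
$$\eta(t)=e^{-it\tK}\Phi(t),\qquad\mathcal P=K+B(t)-E-i\partial_t.$$
The photon number of $\eta$ is bounded. By (\ref{5.1}), so is its norm, and
\be\label{5.7}
P^\perp\eta=O_1(g^{-2}).
\ee
A direct computation gives
\be\label{5.8}
\mathcal PJ\eta=\mathcal R\eta+g\sum_\alpha\tau_\alpha^*Jd_\alpha+r,
\ee
where
\begin{align*}
\mathcal R&=(K-E)J-J\tK-g\sum_\alpha\tau_\alpha^*JQ_\alpha(0),\\
d_\alpha(t)&=\big(Q_\alpha(0)e^{-it\tK}-e^{-it\tK}Q_\alpha(t)\big)\Phi(t),\\
r(t)&=B(t)Je^{-it\tK}\Phi+g\sum_\alpha\tau_\alpha^*Je^{-it\tK}Q_\alpha(t)\Phi
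-iJe^{-it\tK}\Phi'.
\end{align*}
We estimate these three terms in turn.

{\it The term $r$.} By (\ref{5.5}), its Taylor coefficients at $g=0$ vanish up
to order $M$. The coefficients of the polynomials $Q_\alpha(t)\Phi(t)$ and
$\Phi'(t)$ in $g$ are rapidly decreasing in $t$, and so is $B(t)$. By
(\ref{5.1}) and (\ref{5.2}), $\|\partial_g^{M+1}r(t)\|\leq C(1+t)^{-2}$
uniformly for $0\leq g\leq g_M$. Taylor's formula gives $r=O_1(g^{M+1})$.

{\it The terms $d_\alpha$.} By (\ref{4.2}), the truncated series satisfy
$$\Delta_\alpha(s):=Q_\alpha'(s)-i[\tK,Q_\alpha(s)]
=i\sum_{l,l'\leq M<l+l'}g^{l+l'}[A_l,\Theta_{\alpha,l'}(s)].$$
Thus $g^{-M-1}\Delta_\alpha$ is rapidly decreasing, uniformly in $g$, and
$\Delta_\alpha=\Delta_\alpha P^\perp$. Differentiating
$e^{-is\tK}Q_\alpha(s)e^{-i(t-s)\tK}$ with respect to $s$, we find
$$d_\alpha(t)=-\int_0^te^{-is\tK}\Delta_\alpha(s)P^\perp
e^{-i(t-s)\tK}\Phi(t)\,ds.$$
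By (\ref{5.1}), the norm of the integrand is at most
$Cg^{M+1}(1+s)^{-2}e^{-cg^2(t-s)}$. Hence $d_\alpha=O_1(g^{M-1})$.

{\it The term $\mathcal R\eta$.} The computation leading to (\ref{4.3}) shows
that $\mathcal R\in\cA$. By (\ref{4.4}) and Lemma \ref{l4.4}, its kernel is
$O(g^{M+1})$. So $\mathcal RP^\perp\eta=O_1(g^{M-1})$ by (\ref{5.7}).

The part $\mathcal RP_0\eta$ does not decay, and we cancel it with the exact
ground state. Write $P_0\eta=\eta_0\otimes a_\emptyset$ and
$Z=\Psi-J\Omega_0$. Elements of $\cA$ commute with $\eta_0\vee\cdot\,$, and
$\tK\Omega_0=Q_\alpha(0)\Omega_0=0$. Therefore
\be\label{5.9}
\mathcal RP_0\eta=\eta_0\vee\mathcal R\Omega_0=\eta_0\vee(K-E)J\Omega_0
=-\eta_0\vee(K-E)Z.
\ee
By (\ref{2.1}) and Lemma \ref{l4.4}, the function $\eta_0\vee Z$ has the
regularity required in Lemma \ref{l2.1}. Since $H_f$ and $a(f_\alpha)$ are
derivations,
\begin{multline}\label{5.10}
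\mathcal P(\eta_0\vee Z)=\eta_0\vee(K-E)Z+\big((H_f-i\partial_t)\eta_0\big)\vee Z\\
+g\sum_\alpha\tau_\alpha^*\big(a(f_\alpha)\eta_0\big)\vee Z+B(t)(\eta_0\vee Z).
\end{multline}
The first term cancels (\ref{5.9}). For the next two, note that $A=AP^\perp$
and $\Theta_\alpha(0)=\Theta_\alpha(0)P^\perp$ have kernels $O(g)$. By
(\ref{5.1}) and (\ref{5.7}),
$$(H_f-i\partial_t)P_0\eta=-P_0A\eta-iP_0e^{-it\tK}\Phi'=O_1(g^{-1}),$$
$$a(f_\alpha)\eta=\Theta_\alpha(0)\eta+d_\alpha+e^{-it\tK}Q_\alpha(t)\Phi
=O_1(g^{-1}).$$
Moreover, $B$ is integrable and $\|2^{\cN/2}Z\|=O(g^{M+1})$. By (\ref{2.1}),
the last three terms of (\ref{5.10}) are thus $O_1(g^M)$.

Adding (\ref{5.8}) and (\ref{5.10}), we obtain
$$\mathcal P(J\eta+\eta_0\vee Z)=O_1(g^{M-1}).$$
We also have $J\Phi(0)=\Omega\otimes a_0+O(g^{M+1})$ and
$\sup_t\|\eta_0\vee Z\|=O(g^{M+1})$. Lemma \ref{l2.1}, applied to
$v=e^{-itE}(J\eta+\eta_0\vee Z)$, gives
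$\sup_t\|\psi(t)-e^{-itE}J\eta(t)\|\leq Cg^{M-1}$. This is (\ref{1.9}). \fpr

{\it Proof of Theorem \ref{t1.1}.} First apply Theorem \ref{t1.2} with $X_0=0$
and $M=2$, to each vector $b$ of a basis of $\Hsp$. Then $B=0$ and
$\Phi^{[2]}(t)=\Omega\otimes b+O(g)$ uniformly in $t$. Also $J^{[2]}=I+O(g)$ on
vectors with a bounded number of photons. By (\ref{5.1}), (\ref{5.3}) and
linearity, for all $b\in\Hsp$,
\be\label{5.11}
\sup_{t\geq0}\big\|\big(e^{-itK}-e^{-itE}e^{-itK_{em}}\big)(\Omega\otimes b)
\big\|\leq Cg|b|.
\ee
Now let $X_0$ be arbitrary, and set $b(t)=\Sigma(t)a_0$ and
$v(t)=e^{-itK}(\Omega\otimes b(t))$. Then
$$(K+B(t)-i\partial_t)v=B(t)e^{-itK}\big(\Omega\otimes b(t)\big)
-e^{-itK}\big(\Omega\otimes\widetilde B(t)b(t)\big).$$
The right hand side vanishes if $e^{-itK}$ is replaced by $e^{-itT_0}$. By
(\ref{1.12}) with $X_0=0$, and by unitarity, this replacement causes an error
of at most $C\|B(t)\|\min(1,(ht)^{1/2})$. Lemma \ref{l2.1} and (\ref{5.11})
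give (\ref{1.7}). Estimate (\ref{1.8}) is immediate, and the last assertion
follows by dominated convergence. \fpr

\section{Applications. Spin relaxation and optimality.}\label{s6}

Take $N=1$ and assume (F). Let $b_1$ and $b_0=a_\emptyset$ be the spin up and
spin down vectors. Then $\Lambda b_1=(\delta-i\gamma/2)b_1$, with $\delta$ real
and $\gamma=\frac2{3\pi}\chi(\omega_0)^2\omega_0^3$. Set
$\zeta=\omega_0+h\delta-ih\gamma/2$. Formula (\ref{5.4}) shows that
$e^{-itK_{em}}$ fixes $\Omega_0$ and that
\be\label{6.1}
e^{-itK_{em}}(\Omega\otimes b_1)=e^{-it\zeta}\,\Omega\otimes b_1+F_t\otimes b_0,
\quad F_t(k)=g\,\frac{e^{-it|k|}-e^{-it\zeta}}{|k|-\zeta}\,f_{1,-1}(k).
\ee
We first recover the relaxation terms, which are absent from the approximate
Bloch equations of \cite{AN1}. The relaxation times are $T_1=1/(\gamma h)$ and
$T_2=2T_1$.

\begin{theo}\label{t6.1}
Suppose that $\int_0^\infty s^{1/2}\|B(s)\|ds<\infty$, and write
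$\Sigma(t)a_0=c_1(t)b_1+c_0(t)b_0$. Then, uniformly for $t\geq0$,
\begin{align*}
\la u_h(t),\sigma_3u_h(t)\ra&=2|c_1(t)|^2e^{-\gamma ht}-1+O(h^{1/2}),\\
\la u_h(t),(\sigma_1-i\sigma_2)u_h(t)\ra
&=2\,\overline{c_0(t)}\,c_1(t)\,e^{-it\zeta}+O(h^{1/2}).
\end{align*}
\end{theo}

{\it Proof.} The first average equals $2\|P_1u_h(t)\|^2-1$. Use (\ref{1.8}) and
(\ref{6.1}), noting that $W_h(X_t)$ commutes with the spin matrices and that
$F_t$ is orthogonal to $\Omega$. \fpr

For $X_0=0$, a smaller error is obtained for spin averages in \cite{AN2}.
Theorem \ref{t6.1} allows in addition a coherent pulse with a photon number of
order $1/h$.

The last result shows that a product state, such as the one in \cite{AN1},
cannot satisfy (\ref{1.8}). It also shows that the orders of magnitude in
(\ref{1.12}) and (\ref{1.8}) are sharp.

\begin{prop}\label{p6.2}
Let $N=1$ and $X_0=0$, and assume (F).

(i) If $a_0=b_1$ and $\theta>0$, then the distance from $u_h(\theta/h)$ to the
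set of all product vectors $\xi\otimes b$ tends to
$\min(e^{-\gamma\theta},1-e^{-\gamma\theta})^{1/2}$ as $h\to0$.

(ii) If $a_0=b_0$ and $t>0$, then
$\liminf_{h\to0}h^{-1/2}\|u_h(t)-w_h(t)\|>0$.
\end{prop}

{\it Proof.} (i) By (\ref{1.8}), up to a phase and an error $O(g)$, the vector
$u_h(\theta/h)$ is given by (\ref{6.1}) with $t=\theta/h$. Since it has norm
$1$, we get $\|F_{\theta/h}\|^2\to1-e^{-\gamma\theta}$. Formula (\ref{6.1}) is
a Schmidt decomposition with two terms. The distance to the product vectors is
the smaller of the norms of these terms.

(ii) Here $w_h(t)=e^{-itE}\Omega_0$. By (\ref{1.11}) and (\ref{3.1}), the
component of $u_h(t)$ with one photon and spin up has norm
$$g\,\Big\|\frac{e^{it(\omega+\omega_0)}-1}{\omega+\omega_0}\,f_{1,1}\Big\|
+O(g^3).$$
The coefficient of $g$ is not zero. \fpr

\end{document}
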